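\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[subsubsection]{Fact}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{Convention}[subsubsection]{Convention}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Tas}{\mathrm{Th}^{\mathrm{as}}}
\newcommand{\Lr}{L_{\mathrm{rings}}}
\newcommand{\Lv}{L_{\mathrm{val}}}
\newcommand{\Lx}{L_{\mathrm{val},\times}}
\newcommand{\LP}{L_{\mathrm{val},P}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\Pow}{\mathrm{Pow}}
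\newcommand{\Mul}{\mathrm{Mul}}
\newcommand{\Sq}{\mathrm{Sq}}

\title[Existential undecidability for $p$-adic fields]{Existential undecidability for the asymptotic theory of $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a prime. We show that no algorithm decides whether an \emph{existential} sentence in the language of valued fields with a cross-section holds in almost all finite extensions of $\Q_p$. The problem is in fact $\Sigma^0_2$-hard, also for totally ramified extensions. This improves a theorem of Kartas on $\exists\forall$-sentences and answers a question of his. For the full theory, the cross-section can be replaced by any set of representatives for the value group, or by the roots of unity. We do not settle the problem in the pure language of rings, but we prove that it is equivalent to its analogue for truncated polynomial rings.
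\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

By the work of Ax--Kochen \cite{AK} and Ershov \cite{Er}, the field $\Q_p$ is decidable, even in the language $\Lx$ of valued fields with a cross-section. The analogous statement fails in characteristic $p$. Pheidas \cite{Ph} proved that the existential theory of $\F_p(\!(t)\!)$, with a constant for $t$ and a predicate for its powers, is undecidable. Gitin \cite{Gi} later replaced $t$ by any nonzero element of positive valuation.

Derakhshan--Macintyre \cite{DM} asked whether the common theory of all finite extensions of $\Q_p$ is decidable in $\Lr$. Kartas \cite{K1} transported Pheidas' argument to highly ramified fields. He proved that the set of $\exists\forall$-sentences of $\Lx$ which hold in all but finitely many finite extensions of $\Q_p$ is undecidable. His universal quantifier singles out the least positive value, and he left open whether the asymptotic \emph{existential} theory of the totally ramified extensions is decidable \cite[\S4.2]{K1}. We know of no later progress on this question.

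Our main result removes the universal quantifier and determines the degree of undecidability. It uses the cross-section only modulo $p$. Call a subset $P$ of a $p$-adic field $K$ \emph{monomial} if
\[
\pi^{\Z}\subseteq P\subseteq \pi^{\Z}(1+p\Oo_K)
\]
for some uniformizer $\pi$. The smallest such sets are the images of cross-sections. The largest are the kernels of angular component maps modulo $p$. Let $\LP$ be the language of valued fields with a predicate for $P$.

\begin{Main}\label{A}
Let $\CC$ be a class of pairs $(K,P)$, where $[K:\Q_p]<\infty$ and $P$ is monomial, with finitely many $P$ for each $K$. Let $T$ be its asymptotic existential $\LP$-theory.
\begin{enumerate}
\item If $\CC$ contains infinitely many totally and tamely ramified extensions, then $T$ is undecidable.
\item If $\CC$ contains a totally ramified extension of every large prime degree, then $T$ is $\Sigma^0_2$-hard.
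\item If $\CC$ consists of all pairs $(K,\pi^\Z(1+p\Oo_K))$, then both $T$ and the full asymptotic theory of $\CC$ are $\Sigma^0_2$-complete.
\end{enumerate}
In particular, for any choice of cross-sections, the asymptotic existential $\Lx$-theory of all finite extensions of $\Q_p$ is neither recursively enumerable nor co-recursively enumerable. The same holds for the totally ramified extensions.
\end{Main}

Part (3) shows that (2) is optimal. If more quantifiers are allowed, the predicate needs no algebraic structure at all.

\begin{Main}\label{B}
Let $\CC$ be a class of expansions of finite extensions of $\Q_p$ to a finite language $L\supseteq\Lr$. Let $\sigma(x,\bar z)$ be an $L$-formula and let $q,m\geq1$. Suppose that instances of $\sigma$, in members $K$ of $\CC$ with residue field of size at most $q$, define arbitrarily large subsets of $\Oo_K$ which inject into $\Oo_K/(p^m)$. Then the theory and the asymptotic theory of $\CC$ are undecidable.
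\end{Main}

For example, the theory of all finite extensions of $\Q_p$ is undecidable with a predicate for the roots of unity (Corollary \ref{roots}). This predicate involves no choices, and in each single field it is defined by an equation $x^n=1$.

One would most like to remove the predicate altogether. We have not achieved this, and the question of Derakhshan--Macintyre remains open. We do show that it is a question about characteristic $p$.

\begin{Main}\label{C}
Work in $\Lr$. Let $\mathcal K$ be the class of finite extensions of $\Q_p$ and let $\mathcal R=\{\F_{p^f}[t]/(t^N):f,N\geq1\}$. The theories of $\mathcal K$ and $\mathcal R$ are many-one equivalent, and so are their asymptotic theories. Moreover,
\[
\Th_\exists(\F_p(\!(t)\!),t)\ \leq_T\ \Th(\mathcal K)\ \leq_m\ \Th(\{\F_{p^f}(\!(t)\!):f\geq1\}).
\]
All of this remains true if the residue degree is fixed to be $1$ throughout.
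\end{Main}

The reduction of $\mathcal R$ to $\mathcal K$ is Kartas' observation \cite[\S5.2]{K1}. The converse is the new part of the equivalence.

As in \cite{K1}, we work in the ring $\Oo_K/(p)\cong\F_p[t]/(t^e)$ of a totally ramified extension. The proof of Theorem \ref{A} then runs as follows.
\begin{enumerate}
\item In place of the least positive value, guess a value $g>0$. When $p\nmid e$, comparison with $v(p)$ certifies that $p\nmid g$.
\item Use $t^g$ to write an existential test for the vanishing of one coefficient. The test is sound for every such $g$ and complete for $g=1$ (\S\ref{coeffsec}).
\item Apply the test to a geometric series. This gives divisibility of values, and hence arithmetic on $g\N$ with witnesses of polynomial size (\S\ref{arithsec}).
\item Read a candidate solution of a Diophantine equation from the leading digits of $e$. For prime $e$ one can force $g=1$, and this gives $\Sigma^0_2$-hardness (\S\ref{degreesec}).
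\end{enumerate}

\section{Preliminaries}

\subsection{Languages and classes}
We use the three-sorted language $\Lv$ of \cite{K1}, with sorts for the field, the value group and the residue field. Value variables are always required to differ from $\infty$. In $\Lx$, the image of the cross-section $s$ is defined by $x\neq0\wedge x=s(vx)$. Hence existential $\LP$-sentences translate into existential $\Lx$-sentences.

For a finite extension $K/\Q_p$, we normalize the valuation by $vK^\times=\Z$. We write $e=v(p)$, and $k$ for the residue field. Thus $K$ is totally ramified if and only if $k=\F_p$. All such fields lie in a fixed algebraic closure, so there are finitely many of each degree.

We write $\Th(\CC)$ for the set of sentences true in all members of a class $\CC$. The \emph{asymptotic theory} $\Tas(\CC)$ consists of those true in all but finitely many members. The symbols $\leq_T$ and $\leq_m$ denote Turing and many-one reducibility.

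\subsection{Quoted results}

\begin{fact}[Davis--Putnam--Robinson--Matiyasevich \cite{Ma}]\label{dprm}
From an index of a recursively enumerable set $W\subseteq\N$ one can compute a polynomial $Q\in\Z[X,\bar Y]$ with $W=\{x:\exists\bar y\in\N^r\ Q(x,\bar y)=0\}$. In particular, solvability of polynomial equations in $\N$ is undecidable.
\end{fact}

\begin{fact}[{\cite[Ch.~IV]{So}}]\label{fin}
The set of indices of finite recursively enumerable sets is $\Sigma^0_2$-complete.
\end{fact}

\begin{fact}[Ingham \cite{In}]\label{ingham}
For all large $x$ there is a prime in $[x,x+x^{2/3}]$.
\end{fact}

\begin{fact}[Trakhtenbrot, see {\cite[Ch.~9]{Li}}]\label{trakh}
It is undecidable whether a sentence in one binary relation symbol has a finite model.
\end{fact}

\begin{fact}[\cite{CDLM}]\label{cdlm}
A single $\Lr$-formula defines the valuation ring in every henselian valued field with finite residue field.
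\end{fact}

\begin{fact}[Greenberg \cite{Gr}]\label{greenberg}
For every finite system of polynomial equations over $\F_p[\![t]\!]$ there is $c\geq1$ with the following property. For all $\nu\geq1$, each solution modulo $t^{c\nu}$ is congruent modulo $t^\nu$ to a solution in $\F_p[\![t]\!]$.
\end{fact}

\section{Local field approximation}

\subsection{Computations modulo $p$}
A uniformizer $\pi$ of $K$ is a root of an Eisenstein polynomial of degree $e$ over the Witt ring $W(k)$, and $\Oo_K=W(k)[\pi]$. Reduction modulo $p$ gives
\[
\Oo_K/(p)\cong R:=k[t]/(t^e),\qquad \pi\mapsto t .
\]
If $P$ is monomial with respect to $\pi$, every element of $P$ of valuation $n\geq0$ maps to $t^n$.

\begin{Convention}\label{conv}
Let $\phi$ be an existential ring formula. We regard
\[
R\models\phi(t^{n_1},\dots,t^{n_r})
\]
as an existential $\LP$-formula in the value variables $n_i\geq0$. To obtain it, quantify over elements of $P$ of valuations $n_i$, restrict the quantifiers of $\phi$ to $\Oo_K$, and replace $a=b$ by $v(a-b)\geq v(p)$. This formula does not depend on $(K,P)$.
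\end{Convention}

\subsection{Testing a coefficient}\label{coeffsec}
For $a=\sum a_it^i\in R$ and $0\leq pn<e$, put
\[
\ell_n(a)=\mathrm{Tr}_{k/\F_p}(a_{pn}).
\]
Let $\theta(a;\tau,\xi)$ be the ring formula
\[
\exists y_0,\dots,y_{p-1},z\quad a=y_0^p-\xi^{p-1}y_0+\sum_{i=1}^{p-1}\tau^iy_i^p+\tau\xi^pz .
\]
For $g=1$, the next lemma is a truncated form of the additive decomposition of $\F_p(\!(t)\!)$ studied by Kuhlmann \cite{Ku}. What matters for us is that one implication survives when $t^g$ is not a uniformizer.

\begin{lem}\label{coeff}
Let $0\leq pn<e$, and let $g\geq1$ be prime to $p$. If $R\models\theta(a;t^g,t^n)$, then $\ell_n(a)=0$. The converse holds when $g=1$.
\end{lem}

\begin{proof}
Write $y_0=\sum c_jt^j$. The exponents occurring in $t^{ig}y_i^p$ are prime to $p$, and those in $t^{g+pn}z$ exceed $pn$. Hence $a_{pn}=c_n^p-c_n$, which has trace zero.

Conversely, let $g=1$ and $\ell_n(a)=0$. Choose $c_n\in k$ with $c_n^p-c_n=a_{pn}$. Put $c_j=0$ for $j<0$, and define $c_j$ for $0\leq j<n$ by
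\[
c_j^p=a_{pj}+c_{pj-(p-1)n}.
\]
This is a recursion, because $pj-(p-1)n<j$. Set $y_0=\sum_{j\leq n}c_jt^j$. Then $a-y_0^p+t^{(p-1)n}y_0$ contains no monomial $t^{pj}$ with $j\leq n$. Since $k$ is perfect, it has the form $\sum_{i=1}^{p-1}t^iy_i^p+t^{pn+1}z$.
\end{proof}

\section{Truncations of arithmetic}\label{arithsec}

\subsection{Motivation}
Following Denef \cite{De}, write $m\mid_pn$ if $n=p^sm$ for some $s\in\N$. Pheidas and Kartas encode the structure $(\N;0,1,+,\mid_p)$ in the exponents of $t$. If the constant $1$ is replaced by an existentially quantified value $g$, a witness yields only a rational solution of the original system, with denominator $g$. We therefore need to express that the other values are multiples of $g$.

Throughout this section, $K$ is totally ramified and $P$ is monomial. All formulas that we define are existential, by Convention \ref{conv}.

\subsection{Divisibility and $p$-divisibility}
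Let $\Div(g;b,n)$ be the conjunction of $g>0$, $b>0$, $0\leq pn<v(p)$ and
\[
R\models\exists u\,\big((1-t^{pb})u=1\ \wedge\ \theta(u-t^{pn};t^g,t^n)\big).
\]

\begin{lem}\label{div}
If $p\nmid g$ and $\Div(g;b,n)$ holds, then $b\mid n$. If $b>0$, $b\mid n$ and $0\leq pn<e$, then $\Div(1;b,n)$ holds.
\end{lem}

\begin{proof}
We have $u=\sum_{j\geq0}t^{pbj}$. So $\ell_n(u-t^{pn})$ is $0$ if $b\mid n$, and $-1$ otherwise. Apply Lemma \ref{coeff}.
\end{proof}

Let $\Pow(m,n)$ be the conjunction of $0<m\leq n$, $pn<v(p)$ and
\[
R\models\exists y,z\ \big(t^{(p-1)n}-t^{pn-m}=y^p-t^{(p-1)n}y+t^{pn}z\big).
\]
The next lemma is a variant of Kartas' truncation of \cite[Lemma 1]{Ph}.

\begin{lem}\label{pow}
If $0<m\leq n$ and $pn<e$, then $\Pow(m,n)$ holds if and only if $m\mid_pn$.
\end{lem}

\begin{proof}
Lift the equation to $\F_p[\![t]\!]$ and divide by $t^{pn}$. It says that
\[
t^{-n}-t^{-m}\equiv Y^p-Y\pmod{\F_p[\![t]\!]}
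\]
for some $Y\in t^{-n}\F_p[\![t]\!]$. If $n=p^sm$, take $Y=\sum_{i<s}t^{-p^im}$.

For the converse, let $m_0$ be the prime-to-$p$ part of $m$. Consider the sum of the coefficients of a Laurent series at the exponents $-m_0p^i$, $i\geq0$. This linear form vanishes on $\F_p[\![t]\!]$ and on $Y^p-Y$. It equals $1$ on $t^{-m}$, hence also on $t^{-n}$. Thus $m_0\mid_pn$, and $m\leq n$ gives $m\mid_pn$.
\end{proof}

\subsection{Multiplication}
The next two definitions adapt devices of Denef \cite{De} and Pheidas \cite{Ph}. Since divisibility is available, the witnesses can be kept polynomially bounded. Let $\Mul(g;x,w,y)$ be
\[
0<g\leq x\ \wedge\ 0<w\leq y\ \wedge\ \Pow(x,y)\ \wedge\ \Pow(x+g,y+w).
\]

\begin{lem}\label{mul}
If $\Mul(g;x,w,y)$ holds, then $w=p^sg$ and $y=p^sx$ for some $s\in\N$. The converse holds when $0<g\leq x$ and $2py<e$.
\end{lem}

\begin{proof}
Write $y=p^ix$ and $y+w=p^s(x+g)$. If $i>s$, then $y\geq2p^sx\geq y+w$, contradicting $w>0$. If $i<s$, then $y+w>p^sx\geq2y$, contradicting $w\leq y$. So $i=s$, and $w=p^sg$. The converse follows from Lemma \ref{pow}, since $y+w\leq2y$.
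\end{proof}

Let $\Sq(g;a,b)$ assert that there are values $u,w,w'$ with
\[
u>a+b,\quad \Mul(g;u,u,w),\quad \Mul(g;w,w,w'),\quad \Div(g;w-a,w'-b).
\]

\begin{lem}\label{sq}
Let $x,y\in\N$. If $p\nmid g$ and $\Sq(g;gx,gy)$ holds, then $y=x^2$. If $y=x^2$ and $e>2p^5(x+y+1)^4$, then $\Sq(1;x,y)$ holds.
\end{lem}

\begin{proof}
By Lemma \ref{mul}, $(u,w,w')=(gU,gU^2,gU^4)$ for a power $U$ of $p$ with $U>x+y$. By Lemma \ref{div}, $U^2-x$ divides $U^4-y$. Hence $x^2\equiv y$ modulo $U^2-x$. The modulus exceeds both $x^2$ and $y$, so $y=x^2$.

Conversely, let $U$ be the least power of $p$ exceeding $x+y$. Then $U\leq p(x+y+1)$, so $2pU^4<e$, and $(U,U^2,U^4)$ is a witness.
\end{proof}

\begin{prop}\label{arith}
From a quantifier-free formula $\psi(x_1,\dots,x_r)$ of $(\N;0,1,+,\cdot,<)$ one can compute an existential $\LP$-formula $\psi^*(g;a_1,\dots,a_r)$ and an integer $c\geq1$ such that, in every totally ramified $(K,P)$:
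\begin{enumerate}
\item if $p\nmid g$ and $\psi^*(g;\bar a)$ holds, then $\bar a=g\bar x$ for some $\bar x\in\N^r$ satisfying $\psi$;
\item if $\bar x\in\N^r$ satisfies $\psi$ and $e\geq\max(2,x_1,\dots,x_r)^c$, then $\psi^*(1;\bar x)$ holds.
\end{enumerate}
\end{prop}

\begin{proof}
Introduce a variable for every subterm of $\psi$, and express products through $2xy+x^2+y^2=(x+y)^2$. Then $\psi$ becomes an existentially quantified conjunction of conditions $y=x^2$ and of one quantifier-free formula in $0,1,+,<$. The new variables are bounded by a computable polynomial in $\bar x$.

Now read all variables as values. Replace $1$ by $g$, replace $y=x^2$ by $\Sq(g;x,y)$, and add $\Div(g;g,a)$ for every variable $a$, free or bound. Both assertions follow from Lemmas \ref{div} and \ref{sq}.
\end{proof}

\section{Proof of the main theorem}

\subsection{Undecidability}
Let $\varepsilon$ be the existential sentence which says that $z^p\neq z$ for some $z\in k$, or that $v(p)=ph$ for some value $h$. It fails exactly in the totally and tamely ramified extensions. Put
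\[
\eta(g):\qquad g>0\ \wedge\ \bigvee_{0<i<p}\exists h\ \big(v(p)=ig+ph\big).
\]
When $\varepsilon$ fails, $\eta$ defines the positive values prime to $p$.

\begin{proof}[Proof of Theorem \ref{A}(1)]
Given a polynomial equation $\psi(\bar x)$, consider the existential sentence
\[
\varepsilon\ \vee\ \exists g,\bar a\ \big(\eta(g)\wedge\psi^*(g;\bar a)\big).
\]
Suppose that $\psi$ has a solution in $\N$. By Proposition \ref{arith}(2), the sentence can fail only in totally ramified extensions of bounded degree. So it lies in $T$. Suppose that $\psi$ has no solution. By Proposition \ref{arith}(1), the sentence fails in every totally and tamely ramified extension. So it does not lie in $T$. We conclude by Fact \ref{dprm}.
\end{proof}

\subsection{The degree of undecidability}\label{degreesec}

\begin{proof}[Proof of Theorem \ref{A}(2)]
Let $W$ be a recursively enumerable set, and let $Q$ be as in Fact \ref{dprm}. We compute an existential sentence $\Phi$ which lies in $T$ if and only if $W$ is finite. By Fact \ref{fin}, this suffices.

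\emph{Step 1: coding $W$.} Let $\langle x,\bar y\rangle$ be the iterated Cantor pairing. It is a bijection $\N^{r+1}\to\N$, is given by a polynomial over $\Q$, and bounds each of its arguments. For each $x\in W$, take the least code $\langle x,\bar y\rangle$ with $Q(x,\bar y)=0$. Let $M$ be the set of these codes, so that $|M|=|W|$. Then $m\notin M$ if and only if there are $x,\bar y,\bar y'$ with
\[
m=\langle x,\bar y\rangle\ \wedge\ \Big(Q(x,\bar y)\neq0\ \vee\ \big(Q(x,\bar y')=0\wedge\langle x,\bar y'\rangle<m\big)\Big).
\]
Call this formula $\psi(m,\bar z)$. If it has a witness $\bar z$, it has one with all entries at most $m$. Let $\psi^*$ and $c$ be given by Proposition \ref{arith}, and fix $d=2^j\geq\max(c,4)$.

\emph{Step 2: reading a code from $e$.} Put $C=2p+1$. For $e\geq C$, let $n=\lfloor e/C\rfloor$ and let $w$ be the power of $p$ with $w^{d+1}\leq n<(pw)^{d+1}$. Set $m(e)=\lfloor n/w^d\rfloor$. Then $(w,m(e))$ is the only pair $(w,m)$, with $w$ a power of $p$ and $m\in\N$, such that
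\begin{equation}\label{digits}
w\leq m<p^{d+1}w,\qquad mw^d\leq n<(m+1)w^d .
\end{equation}
It follows that $m(e)\to\infty$, and that $m(e)^c\leq e$ for large $e$.

\smallskip
\noindent\textbf{Claim.} Every large $m$ equals $m(e)$ for some prime $e\neq p$.

\smallskip
Indeed, choose a power $w$ of $p$ with $w\leq m<pw$. Then $m(e)=m$ for all $e\in[Cmw^d,C(m+1)w^d)$. This interval has length $Cw^d$, and its left endpoint is at most $Cpw^{d+1}$. Since $d/(d+1)>2/3$, the Claim follows from Fact \ref{ingham}.

\emph{Step 3: the sentence.} Let $\Phi$ be the disjunction of $\varepsilon$ with the statement that there are values $g,n,m,y,w_0,\dots,w_j,\bar z$ such that:
\begin{enumerate}
\item[(a)] $\eta(g)$ and $\Div(g;g,n)$ hold, and $v(p)=Cn+ig$ for some $0\leq i<C$;
\item[(b)] $\Mul(g;w_i,w_i,w_{i+1})$ holds for all $i<j$, and $\Mul(g;m,w_j,y)$ holds;
\item[(c)] $w_0\leq m<p^{d+1}w_0$ and $y\leq n<y+w_j$;
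\item[(d)] $\psi^*(g;m,\bar z)$ holds.
\end{enumerate}

Suppose that $M$ is finite. Let $K$ be totally and tamely ramified, with $e$ large. Take $g=1$, take $n,w$ and $m=m(e)$ as in Step 2, and put $w_i=w^{2^i}$ and $y=mw^d$. Since $2pn<e$, conditions (a)--(c) hold. Since $m(e)\notin M$ and $m(e)^c\leq e$, condition (d) holds for some $\bar z$. Hence $\Phi\in T$.

Suppose that $M$ is infinite. By the Claim, there are infinitely many primes $e\neq p$ with $m(e)\in M$. Let $K$ be totally ramified of such a degree, and assume that $\Phi$ holds in $K$. By (a) and Lemma \ref{div}, $g$ divides $n$, and hence $e$. By (b) and (c), we have $g\leq m\leq y\leq n<e$. As $e$ is prime, $g=1$. Now (a) gives $n=\lfloor e/C\rfloor$, while (b) and (c) give \eqref{digits} with $w=w_0$. So $m=m(e)\in M$. But (d) implies $m\notin M$, a contradiction. Hence $\Phi\notin T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(3)]
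Each $K$ carries only finitely many sets $P=\pi^\Z(1+p\Oo_K)$, so (2) gives hardness. It remains to show that $\Tas(\CC)$ is $\Sigma^0_2$.

If $N=|(\Oo_K/(p))^\times|$, then $P=\bigcup_{0\leq i<N}\pi^i(K^\times)^N(1+p\Oo_K)$. So $P$ is definable from $\pi$. By Krasner's lemma and density, every member of $\CC$ is presented by a polynomial $h\in\Q[X]$, irreducible over $\Q_p$, together with a uniformizer lying in $\Q[X]/(h)$. Since $\Q_p$ is decidable, we can decide whether given data form such a presentation, and whether the presented structure satisfies a given sentence. A sentence lies in $\Tas(\CC)$ if and only if there is $D$ such that it holds for all presentations of degree at least $D$. This is a $\Sigma^0_2$-condition.
\end{proof}

\subsection{The one-sorted language}

\begin{cor}
For classes of totally ramified extensions, parts (1) and (2) of Theorem \ref{A} hold for existential sentences of $\Lr\cup\{P\}$.
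\end{cor}

\begin{proof}
We use the method of \cite{AnK,Fe}. Let $h\in\Z[X]$ be monic, quadratic and irreducible modulo $p$. Choose $a\in\Z$ with $p\nmid h'(a)$. If $k=\F_p$, then $1/h$ maps $K$ into $\Oo_K$. By Hensel's lemma, its image contains $1/h(a)+\mathfrak m_K$. Therefore
\[
\Oo_K=\{i+1/h(x):0\leq i<p,\ x\in K\},\qquad \mathfrak m_K=\{y^p-y:y\in\Oo_K\}.
\]
So both $vx\leq vy$ and $vx<vy$ are uniformly existential in $\Lr$. Drop the residue field clause from $\varepsilon$, and represent values by nonzero field elements.
\end{proof}

\section{Predicates without algebraic structure}

\subsection{Motivation}
Artin--Schreier extensions are a known source of independence phenomena in fields \cite{He}. Access to the coefficients of power series is a known source of undecidability \cite{Ch,K3}. Here we show that the single formula $\theta$ defines every binary relation between the clusters of a small subset of $R$. We then find such clusters in any set as in Theorem \ref{B}.

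\subsection{Defining all binary relations}
Let $\rho(x,y;a,b,b',\tau,\xi)$ be the ring formula
\[
\exists u\ \big((1-bx)(1-b'y)u=a\ \wedge\ \theta(u;\tau,\xi)\big).
\]

\begin{lem}\label{indicator}
Let $A_1,\dots,A_N$ be distinct classes of $k[\![t]\!]$ modulo $t^d$, and let $\Delta\geq2^N$. There is a polynomial $L$ of degree less than $\Delta$, with $t^{\Delta d}L\in k[\![t]\!][X]$, whose values lie in $1+tk[\![t]\!]$ on $A_1$ and in $tk[\![t]\!]$ on the other $A_j$.
\end{lem}

\begin{proof}
Choose $c_i\in A_i$. For $i\geq2$, put $\delta_i=v(c_1-c_i)<d$, and order the classes so that $\delta_2\geq\dots\geq\delta_N$. Let
\[
L=\prod_{i=2}^NL_i^{2^{i-2}},\qquad L_i=\frac{X-c_i}{c_1-c_i}.
\]
The bounds on the degree and on the denominators are clear. On $A_1$, every $L_i$ is congruent to $1$ modulo $t$.

Let $x\in A_j$ with $j\geq2$, so that $v(x-c_1)=\delta_j$. Then $vL_j(x)\geq d-\delta_j$. For $i>j$ we have $vL_i(x)\geq0$. For $i<j$ we have $vL_i(x)\geq\delta_j-\delta_i\geq-(d-\delta_j)$. Since $2^{j-2}-\sum_{2\leq i<j}2^{i-2}=1$, we get $vL(x)\geq d-\delta_j>0$.
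\end{proof}

\begin{prop}\label{relations}
Let $S\subseteq R$ meet exactly $N\geq1$ classes modulo $t^d$, where $d\geq1$. Let $\Delta\geq2^N$ be an integer, put $H=2\Delta d+(4\Delta|S|)^4$, and assume $e>4p\Delta H$. Then for every binary relation $E$ on these classes there is $\bar a\in R^5$ such that, for all $x,y\in S$,
\[
R\models\rho(x,y;\bar a)\iff(x\bmod t^d,\ y\bmod t^d)\in E .
\]
\end{prop}

\begin{proof}
Lift $S$ to a subset of $k[\![t]\!]$ of the same size. For $c\in\F_p^{S\times S}$, put
\[
\mu_{ij}(c)=\sum_{x,y\in S}c_{xy}x^iy^j .
\]
Each $\mu_{ij}$ is $\F_p$-linear, and nonzero series with distinct valuations are linearly independent. So, as $c$ varies, $v\mu_{ij}(c)$ takes at most $|S|^2$ finite values.

Consider the affine functions $(h,h')\mapsto ih+jh'+\alpha$, where $i+j<4\Delta$ and $\alpha$ is a finite value of $v\mu_{ij}$. There are at most $(4\Delta|S|)^2$ of them. The locus where two of them agree is therefore covered by at most $H$ lines. Each line contains at most $H+1$ of the $(H+1)^2$ integer points of $[H,2H]^2$. Fix such a point $(h,h')$ on none of the lines, and set
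\[
\Lambda(c)=\sum_{x,y\in S}\frac{c_{xy}}{(1-t^hx)(1-t^{h'}y)}=\sum_{i,j\geq0}t^{ih+jh'}\mu_{ij}(c),\qquad n=4\Delta H .
\]

\noindent\textbf{Claim.} If $\sum_{x\in A\cap S,\,y\in B\cap S}c_{xy}\neq0$ for some classes $A,B$, then $v\Lambda(c)<n$.

\smallskip
Let $L_A$ and $L_B$ be given by Lemma \ref{indicator}. Then $\sum c_{xy}L_A(x)L_B(y)$ is a unit. Its product with $t^{2\Delta d}$ is a $k[\![t]\!]$-linear combination of the $\mu_{ij}(c)$ with $i,j<\Delta$. Hence one of these has valuation at most $2\Delta d\leq H$. The corresponding term of $\Lambda(c)$ has valuation at most $H+4(\Delta-1)H<n$. The terms with $i+j\geq4\Delta$ have valuation at least $n$. The other nonzero terms have pairwise distinct valuations, by the choice of $(h,h')$. This proves the Claim.

Let $f(x,y)$ be $0$ if the classes of $x$ and $y$ are related by $E$, and $1$ otherwise. By the Claim, the linear form $c\mapsto\sum c_{xy}f(x,y)$ factors through $c\mapsto\Lambda(c)\bmod t^{pn+1}$. The pairing $(a,b)\mapsto\ell_n(ab)$ on $k[t]/(t^{pn+1})$ is nondegenerate, because the trace pairing on $k$ is. So the form equals $c\mapsto\ell_n(a\Lambda(c))$ for some $a$. In particular,
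\[
f(x,y)=\ell_n\Big(\frac{a}{(1-t^hx)(1-t^{h'}y)}\Big)\qquad(x,y\in S).
\]
By Lemma \ref{coeff}, we may take $\bar a=(a,t^h,t^{h'},t,t^n)$.
\end{proof}

\subsection{Finding clusters}

\begin{lem}\label{clusters}
Fix $q,m\geq1$ and $N\geq2$. Let $|k|\leq q$, and let $X\subseteq\Oo_K$ inject into $\Oo_K/(p^m)$. If $|X|$ is large enough in terms of $p,q,m,N$, then there are $b\in\Oo_K$, $\gamma\geq0$ and $d\geq1$ with the following property. The image in $R$ of $\{x\in\Oo_K:b+\pi^\gamma x\in X\}$ meets at least $N$ classes modulo $t^d$ and satisfies the hypotheses of Proposition \ref{relations}.
\end{lem}

\begin{proof}
Put $\Delta=2^{qN}$, $J=16pm\Delta^2$, $n=N^J+1$ and $D=\lceil me/J\rceil$, and assume $|X|\geq n$. Call $b+\pi^\gamma\Oo_K$ a ball of level $\gamma$. A ball of level at least $me$ contains at most one point of $X$. Choose a ball $B_0\subseteq\Oo_K$ of maximal level with $|X\cap B_0|\geq n$. Then $|X\cap B_0|<qn$.

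Some ball $B=b+\pi^\gamma\Oo_K\subseteq B_0$ contains at least $N$ balls of level $\gamma+D$ that meet $X$. Otherwise, descending $J$ times from $B_0$ would give $|X\cap B_0|\leq N^J$. Let $d\leq D$ be least such that $X\cap B$ meets at least $N$ balls of level $\gamma+d$. Then it meets fewer than $qN$ of them.

The set $S$ in the statement has fewer than $qn$ elements. Since $d\leq me/J+1$, we get
\[
4p\Delta H\leq e/2+8p\Delta^2+4p\Delta(4\Delta qn)^4 .
\]
This is less than $e$ once $e$ is large. Finally, $|X|\leq q^{me}$, so $e$ is large when $|X|$ is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Fact \ref{cdlm}, we may refer to $\Oo_K$ and to $R$. Given parameters $\bar z,b,b'$ in $K$ and $0\neq s\in\Oo_K$, let
\[
S=\{x\in\Oo_K:\sigma(b+b'x,\bar z)\},
\]
and let $V$ be the image of $S$ in $\Oo_K/(s)$. For $\bar a\in R^5$, relate two elements of $V$ by $E_{\bar a}$ if they have representatives $x,y\in S$ with $R\models\rho(x,y;\bar a)$.

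Let $\chi$ be a sentence in one binary relation symbol. We can compute an $L$-sentence $\chi^\dagger$ saying that, for some parameters and some $\bar a,\bar a'$, the set $\{A\in V:E_{\bar a'}(A,A)\}$ is nonempty and satisfies $\chi$ under $E_{\bar a}$.

The set $V$ is always finite. So if $\chi$ has no finite model, then $\neg\chi^\dagger\in\Th(\CC)\subseteq\Tas(\CC)$. If $\chi$ has a finite model, then Lemma \ref{clusters} and Proposition \ref{relations} show that $\chi^\dagger$ holds in members of $\CC$ with arbitrarily large $e$. In that case $\neg\chi^\dagger$ lies in neither theory. We conclude by Fact \ref{trakh}.
\end{proof}

\begin{cor}\label{roots}
The theory and the asymptotic theory of all finite extensions of $\Q_p$ are undecidable in $\Lr$ with one unary predicate, in each of the following cases:
\begin{enumerate}
\item the predicate denotes the roots of unity of $K$;
\item the predicate denotes an arbitrarily chosen set $X_K\subseteq K^\times$ which $v$ maps bijectively onto $\Z$.
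\end{enumerate}
The same holds for the totally ramified extensions.
\end{cor}

\begin{proof}
For (1), use the fields $\Q_p(\zeta_{p^n})$ and $m=2$. Here we use that $v(1-\zeta)\leq v(p)$ for every root of unity $\zeta\neq1$. For (2), use the sets $\{x\in X_K:0\leq vx<v(p)\}$ in totally ramified fields, with $m=1$.
\end{proof}

\section{The language of rings}

\subsection{Reduction to residue rings}
The following is a standard consequence of the Ax--Kochen/Ershov theorem (compare \cite{Ba}). We include the proof, since we need it uniformly in $e$.

\begin{lem}\label{ake}
From an $\Lr$-sentence $\phi$ one can compute $n\geq1$ and an $\Lr$-sentence $\phi_0$ such that $K\models\phi\iff\Oo_K/(p^n)\models\phi_0$ for all $K\in\mathcal K$.
\end{lem}

\begin{proof}
Let $T_0$ be the recursively axiomatized theory of henselian fields of mixed characteristic $(0,p)$ whose value group is a $\Z$-group. Let $K,K'\models T_0$ satisfy $\Oo_K/(p^n)\equiv\Oo_{K'}/(p^n)$ for all $n$. We claim that $K\equiv K'$ as fields.

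The two inverse systems of residue rings are elementarily equivalent, because each finite part is interpretable in a single ring. By the Keisler--Shelah theorem, we may pass to ultrapowers and assume that the systems are isomorphic and that $K,K'$ are $\aleph_1$-saturated.

Consider the coarsening with valuation ring $\Oo_K[1/p]$. It is henselian of residue characteristic $0$. Its value group is divisible, being the quotient of a $\Z$-group by a nonzero convex subgroup. By saturation, this group is nontrivial and the residue field is the fraction field of $\Oo_K/\bigcap_n(p^n)=\varprojlim\Oo_K/(p^n)$. The same holds for $K'$. The Ax--Kochen/Ershov theorem in residue characteristic $0$ now gives the claim.

By compactness, $\phi$ is equivalent modulo $T_0$ to a sentence about a single ring $\Oo_K/(p^n)$. We find one by enumerating proofs from $T_0$.
\end{proof}

\subsection{Interpreting $\Oo_K/(p^n)$ in characteristic $p$}
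Witt vectors are used for a similar purpose in \cite{K2,JKV}, where Frobenius is surjective on $\Oo_K/(p)$. In our setting it is not, and we use a definable subring of the Witt ring. We write $[x]$ for the Teichm\"uller lift and $V$ for the Verschiebung.

Fix $n\geq1$ and put $r=p^{n-1}$. In this subsection $R=k[t]/(t^N)$, and $R^{(r)}$ is its subring of $r$-th powers. For a generator $\tau$ of the maximal ideal of $R$, let
\[
B_\tau=\sum_{0\leq i<r}[\tau]^i\,W_n(R^{(r)})\ \subseteq\ W_n(R).
\]
This is a subring of $W_n(R)$. It is definable in $R$ from $\tau$, uniformly in $k$ and $N$.

\begin{lem}\label{witt}
The $W_n(k)$-algebra map $\iota:W_n(k)[T]\to W_n(R)$ with $\iota(T)=[t]$ has image $B_t$. Its kernel contains $T^N$, and is contained in $(T^M)$ whenever $rM\leq N$.
\end{lem}

\begin{proof}
The image lies in $B_t$, since $B_t$ contains $W_n(k)$ and $[t]$. We have
\[
\iota(p^j[a]T^m)=V^j[a^{p^j}t^{mp^j}]\qquad(a\in k,\ 0\leq j<n).
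\]
The group $W_n(R^{(r)})$ is generated by the elements $V^j[at^{rm}]$. These lie in the image, because $p^j\mid r$ and $k$ is perfect. So the image is $B_t$.

Write an element of the kernel as $\sum_{j<n}\sum_mp^j[a_{jm}]T^m$. The terms with $mp^j\geq N$ lie in the kernel and in $(T^M)$, so we may discard them. Suppose that a nonzero term remains, and take the least $j$ that occurs. The $j$-th Witt coordinate of the image is then $\sum_ma_{jm}^{p^j}t^{mp^j}\neq0$, a contradiction.
\end{proof}

\begin{definition}
A pair $(\tau,E)$ is \emph{admissible} if $\tau$ generates the maximal ideal of $R$, if $E\in pB_\tau^\times+[\tau]B_\tau$, and if the zeroth Witt coordinate $E_0$ satisfies $E_0^{rn}\neq0$ and $(\tau E_0)^{rn}=0$.
\end{definition}

This condition is first-order. Its last part says that $E_0$ has $t$-adic order $e(N)$, where $e(N)$ is the integer with $rn\,e(N)<N\leq rn(e(N)+1)$. As $E_0\in tR$, there are no admissible pairs when $e(N)=0$.

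\begin{prop}\label{interp}
Let $e=e(N)\geq1$. Up to isomorphism, the rings $B_\tau/(E)$ with $(\tau,E)$ admissible are exactly the rings $\Oo_K/(p^n)$, where $K$ has residue field $k$ and ramification index $e$.
\end{prop}

\begin{proof}
After applying an automorphism of $R$, we may assume $\tau=t$. Lift $E$ to $\tilde E=pu+Tb\in W(k)[T]$, with $u(0)$ a unit. The reduction of $\tilde E$ modulo $p$ has order $e$. By Weierstrass preparation, $\tilde E$ is a unit of $W(k)[\![T]\!]$ times an Eisenstein polynomial of degree $e$. Thus $W(k)[\![T]\!]/(\tilde E)=\Oo_K$ for a field $K$ as in the statement, and $T$ maps to a uniformizer.

By Lemma \ref{witt}, $B_t/(E)$ is the quotient of $\Oo_K/(p^n)$ by the image of $\ker\iota$. This image is zero, because $\ker\iota\subseteq(T^{ne})$. Conversely, every Eisenstein polynomial of degree $e$ over $W(k)$ yields an admissible pair.
\end{proof}

\subsection{Proof of Theorem \ref{C}}

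\begin{proof}
The ring $\Oo_K/(p)$ is uniformly interpretable in $K$, by Fact \ref{cdlm}. The map $K\mapsto\Oo_K/(p)$ is finite-to-one and onto $\mathcal R$. This reduces both theories of $\mathcal R$ to those of $\mathcal K$.

Conversely, given $\phi$, compute $n$ and $\phi_0$ as in Lemma \ref{ake}. Let $\phi'$ say that $B_\tau/(E)\models\phi_0$ for all admissible $(\tau,E)$. By Proposition \ref{interp}, $k[t]/(t^N)\models\phi'$ if and only if $\phi$ holds in every $K$ with residue field $k$ and ramification index $e(N)$. There are finitely many such $K$, and $N\mapsto e(N)$ is finite-to-one and onto $\N$. So $\phi\mapsto\phi'$ reduces both theories of $\mathcal K$ to those of $\mathcal R$.

A sentence holds in $k[t]/(t^N)$ for all $N$ if and only if it holds in $k[\![t]\!]/(z)$ for every nonzero nonunit $z$. By Fact \ref{cdlm}, this is a first-order property of $k(\!(t)\!)$, uniformly in $k$. The upper bound follows.

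For the lower bound, we use an oracle for $\Th(\mathcal R)$. It decides whether a sentence with a constant for $t$ holds in all the rings $\F_p[t]/(t^N)$. Indeed, having residue field $\F_p$ is first-order, and all generators of the maximal ideal are conjugate under automorphisms.

After clearing denominators, an existential sentence about $(\F_p(\!(t)\!),t)$ becomes a finite disjunction of statements
\begin{equation}\label{system}
\exists\bar x\in\F_p[\![t]\!]^l\quad f_1(\bar x)=\dots=f_s(\bar x)=0\ \wedge\ h(\bar x)\neq0,
\end{equation}
with coefficients in $\F_p[t]$. By compactness of $\F_p[\![t]\!]$, an integer $c$ is as in Fact \ref{greenberg} for the $f_i$ if and only if every ring $\F_p[t]/(t^N)$ satisfies the following sentence: whenever $z\in(t)$, $z^c\neq0$ and $z^c$ divides all $f_i(\bar x)$, the $f_i$ have a common zero congruent to $\bar x$ modulo $z$. So the oracle lets us find such a $c$.

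We claim that \eqref{system} holds if and only if some ring $\F_p[t]/(t^N)$ contains $\bar x$ such that $(t\,h(\bar x))^c$ is nonzero and divides all $f_i(\bar x)$. A solution of \eqref{system} gives such an $\bar x$ for large $N$. Conversely, lift $\bar x$ and apply Fact \ref{greenberg} with $\nu=v(h(\bar x))+1$. This gives a common zero of the $f_i$ at which $h$ does not vanish. One more query to the oracle therefore decides \eqref{system}.

All these reductions preserve the residue field, which proves the last assertion.
\end{proof}

\section{Final remarks}

\subsection{The question of Derakhshan--Macintyre}
By Theorem \ref{C}, a negative answer would make the common theory of the local fields of characteristic $p$ undecidable. A negative answer for totally ramified extensions would make $\F_p(\!(t)\!)$ itself undecidable. A positive answer would decide the existential theory of $\F_p(\!(t)\!)$ with a constant for $t$. The decision procedures known to us for that theory assume resolution of singularities or a consequence of it \cite{DS,ADF}; see also \cite{AF}.

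\subsection{Wild towers}
The proof of Theorem \ref{A} uses $v(p)$ to produce a value prime to $p$. It does not apply to the class $\{\Q_p(\zeta_{p^n}):n\in\N\}$, whose asymptotic $\exists\forall$-theory in $\Lx$ is undecidable by \cite{K1}. We leave the existential theory of this class open.

\end{document}
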